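\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title[The Distance to a Squarefree Polynomial]{The Distance to a Squarefree Polynomial in Every Degree and Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every polynomial in $\F_2[x]$ can be made squarefree, with its degree unchanged, by altering at most three coefficients. This is best possible, and it replaces the bound $(\ln n)^{2\ln 2+\epsilon}$ of Filaseta and Moy for large degree $n$. In $\Z[x]$ we obtain the best possible bound $2$, again in every degree, which proves a conjecture of Dubickas and Sha. We also show that a single constant bounds the distance in $\F_p[x]$ for all primes $p$ and all degrees.
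\end{abstract}
\maketitle

\section{Introduction}

For $h\in\Z[x]$, let $L(h)$ be the sum of the absolute values of the coefficients of $h$. Tur\'an (see \cite{S67}) asked whether each $f\in\Z[x]$ is within bounded distance, in this norm, of an irreducible polynomial of no larger degree. Dubickas and Sha \cite{DS18} considered squarefree polynomials instead, meaning those not divisible by the square of a non-constant polynomial, and made the following conjecture.

\begin{conjecture}\label{conj}
Each $f\in\Z[x]$ of degree $n$ satisfies $L(f-g)\le2$ for some squarefree $g\in\Z[x]$ of degree at most $n$.
\end{conjecture}

They proved this for $n\le5$, and for all $n$ if the degree of $g$ is unrestricted. They also showed that $2$ cannot be replaced by $1$ for any $n\ge15$. Filaseta and Moy \cite{FM20} obtained the bound $(\ln n)^{2\ln2+\epsilon}$ for large $n$. We prove the conjecture in full.

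\begin{theorem}\label{thm:Z}
For every $f\in\Z[x]$ of degree $n\ge0$, there is a squarefree $g\in\Z[x]$ of degree $n$ with $L(f-g)\le2$. If $f$ is monic and $x^2\nmid f$, one can take $L(f-g)\le1$.
\end{theorem}

For $h\in\F_p[x]$, let $L_p(h)$ be the least value of $L$ on a lift of $h$ to $\Z[x]$. Dubickas and Sha \cite[Question~6.2]{DS18} asked whether Conjecture~\ref{conj} holds in $\F_p[x]$ with $L_p$ in place of $L$. The main theorem of \cite{FM20} is the bound $(\ln n)^{2\ln2+\epsilon}$ for $p=2$ and large $n$. Results on short intervals, due to Carmon and Entin \cite{CE} and to Kumchev, McNew and Park \cite[Theorem~2]{KMP}, imply the bound $2\log_2n$ for $p=2$ and large $n$, and $O_p(\ln n)$ for each fixed $p$. Our result for $p=2$ is as follows.

\begin{theorem}\label{thm:F2}
For every $f\in\F_2[x]$ of degree $n\ge0$, there is a squarefree $g\in\F_2[x]$ of degree $n$ with
\[
L_2(f-g)\le3.
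\]
\end{theorem}

A short covering argument shows that $3$ cannot be lowered.

\begin{theorem}\label{thm:lower}
Fix a prime $p$. For all large $n$, there is an $f\in\F_p[x]$ of degree $n$ such that $L_p(f-g)\ge3$ for every squarefree $g\in\F_p[x]$.
\end{theorem}

The upper bounds over $\F_p$ mentioned so far use the fact that adding a polynomial in $x^p$ does not change the derivative. This is of little help unless $p$ is much smaller than $n$. The bound valid for all $p$ that is recorded in \cite{DS18} is $2(n-1)$, which comes from work of Oppenheim and Shusterman \cite{OS}. We show that the distance is bounded independently of the field.

\begin{theorem}\label{thm:K}
There is an absolute constant $C$ with the following property. If $K$ is any field and $f\in K[x]$ has degree $n\ge C$, then there is an $h\in\Z[x]$ with $\deg h<n$ and $L(h)\le C$ such that $f+h$ has no repeated root in $\overline K$.
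\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $C'$ such that, for every prime $p$ and every $f\in\F_p[x]$ of degree $n\ge0$, some squarefree $g\in\F_p[x]$ of degree $n$ satisfies $L_p(f-g)\le C'$.
\end{corollary}

The constant $C'$ is effective but large, and we have not been able to decide whether one can take $C'=3$. The proofs of the four theorems are independent of one another. From now on $\epsilon$ denotes a sign $\pm1$ unless stated otherwise.

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor}}

For a monic irreducible $P\ne x$ in $\F_p[x]$, let $d_P$ be the order of $x$ modulo $P$. Then $p\nmid d_P$. For $p\nmid d$, each $P$ with $d_P=d$ has degree equal to the order of $p$ modulo $d$, and these degrees add up to $\varphi(d)$. The use of coverings below goes back to Erd\H{o}s \cite{E50}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
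Let $j$ be large, $k=6^j$ and $Q=p^k-1$. By Zsigmondy's theorem, for each $i\notin\{1,2,6\}$ there is a prime modulo which $p$ has order $i$. Hence $Q$ has at least $(j+1)^2-3$ distinct prime factors. Summing over the irreducible factors $P$ of $x^Q-1$, we get
\[
\sigma:=\sum_P\frac1{d_P}\ge\frac1k\sum_{d\mid Q}\frac{\varphi(d)}d\ge6^{-j}(3/2)^{(j+1)^2-3}.
\]
Consider the $12pQ$ expressions $h=b+\epsilon x^a$ with $b\in\{\pm1,\pm x\}$, $\epsilon\in\{0,\pm1\}$ and $0\le a<pQ$. Since $P^2$ divides $x^{pd_P}-1$, only the class of $a$ modulo $pd_P$ matters modulo $P^2$. For each $P$, choose one expression $h_P$ uniformly and independently. The probability that some $h$ satisfies none of the congruences $h\equiv h_P\pmod{P^2}$ is at most $12pQe^{-\sigma/(12p)}<1$. Fix a choice for which there is no such $h$.

For all large $n$, there is an $f$ of degree $n$ with $x^2\mid f$ and $P^2\mid f+h_P$ for every $P$. If $L_p(f-g)\le2$ and $x^2\nmid g$, then $g=f+b+\epsilon x^a$ with $b,\epsilon$ as above and $a\ge0$. So some $P^2$ divides $g$.
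\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} assuming Theorem~\ref{thm:K}]
We may suppose $2\le n<C$. If $p>n$, then $f'$ has at most $n-1$ roots, so one of $f,f+1,\dots,f+n-1$ is squarefree. If $p\le n$, any irreducible $g$ with the same leading term as $f$ satisfies $L_p(f-g)\le n^2$. Thus $C'=C^2$ suffices.
\end{proof}

\section{A proof of Theorem~\ref{thm:F2}}

Let $e_k=\sum d_P^{-2}$, where $P\neq x$ runs over the irreducible polynomials of degree $k$ in $\F_2[x]$. We need a numerical version of Romanoff's convergence argument \cite{R34}.

\begin{lemma}\label{lem:rom}
We have $\sum_{k\ge6}e_k<0.35$.
\end{lemma}

\begin{proof}
Factoring $2^k-1$ gives
\[
(e_1,\dots,e_7)=\Big(1,\ \frac19,\ \frac2{49},\ \frac{11}{225},\ \frac6{961},\ \frac{73}{3969},\ \frac{18}{16129}\Big).
\]
Put $E(k)=\sum_{j\le k}je_j$, so that $E(7)>1.68$. Let $k\ge8$ and $m=2\prod_{j\le k}(2^j-1)$. Now $E(k)$ is the sum of $\varphi(d)/d^2$ over certain odd divisors $d$ of $m$, and $105\mid m$. Hence, with $\ell$ denoting a prime,
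\[
E(k)\le\prod_{\ell\mid m,\ \ell>2}\Big(1+\frac1\ell\Big)\le\frac12\cdot\frac89\cdot\frac{24}{25}\cdot\frac{48}{49}\cdot\frac m{\varphi(m)}<0.42\,\frac m{\varphi(m)}.
\]
By \cite[Theorem~15]{RS}, $m/\varphi(m)<1.782\ln\ln m+2.51/\ln\ln m$. From $2^{29}\le m\le2^{k(k+1)/2}$ we get $3<\ln\ln m<2\ln k-0.94$, and so $E(k)<1.5\ln k-0.34$. Partial summation gives $\sum_{k\ge8}\ln k/(k(k+1))\le(1+\ln8)/8$. Therefore
\[
\sum_{k\ge8}e_k=\sum_{k\ge8}\frac{E(k)-E(7)}{k(k+1)}\le\frac{1.5(1+\ln8)-2.02}8<0.33.
\]
Since $e_6+e_7<0.02$, the lemma follows.
\end{proof}

As in \cite{DS18,FM20}, we vary the even and odd parts of $f$ separately.

\begin{proof}[Proof of Theorem~\ref{thm:F2}]
If $n\le3$, any irreducible $g$ of degree $n$ will do, so let $n\ge4$. The polynomials $f$, $f+1$, $f+x$ are distinct modulo $x^2$ and modulo $(x+1)^2$. So one of them, say $F$, satisfies $x^2\nmid F$ and $(x+1)^2\nmid F+1+x$. Consider
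\[
g_{a,b}=F+x^a+x^b,\qquad 2\le a,b\le n-1,\quad a\text{ even},\quad b\text{ odd}.
\]
None of these is divisible by $x^2$ or by $(x+1)^2$. There are $A=\lfloor(n-1)/2\rfloor$ values of $a$ and $B\ge1$ values of $b$, where $A-1\le B\le A$.

We have $g_{a,b}'=F'+x^{b-1}=G_b^2$ with $\deg G_b\le A$. If some $G_b$ is zero, then $F'$ is a power of $x$, so $F$ is squarefree and we are done. Otherwise, let $r_P$ be the number of $b$ with $P\mid G_b$, where $P$ is irreducible of degree at least $2$. Then $\sum r_P\deg P\le AB$.

Put $z_P=\lfloor(A-1)/d_P\rfloor$. The condition $P\mid G_b$ determines $b$ modulo the odd number $d_P$, so $r_P\le z_P+1$. Likewise, for each $b$, at most $z_P+1$ values of $a$ have $P\mid g_{a,b}$. Hence the number of $g_{a,b}$ that are not squarefree is at most
\begin{equation}\label{eq:bad}
\sum_Pr_P(z_P+1)\le\frac{AB}3+\sum_P(z_P+1)\max\Big\{0,\ z_P+1-\frac{\deg P}3\Big\}.
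\end{equation}
The last summand is at most $2z_P^2$ in degree $3$, at most $\frac43z_P^2$ in degrees $4$ and $5$, and at most $z_P^2$ in larger degrees. Also $z_P^2\le AB/d_P^2$. So degrees $3$, $4$ and $5$ contribute at most $(2e_3+\frac43(e_4+e_5))AB<0.16AB$.

The summand for $x^2+x+1$ is $(z+1)(z+\frac13)$, where $z=\lfloor(A-1)/3\rfloor$. As $AB\ge\max\{1,3z(3z+1)\}$, this is at most $AB/3$, and at most $4AB/27$ if $A\ge10$.

If $A\le9$, then $z_P=0$ whenever $\deg P\ge6$, and \eqref{eq:bad} is at most $(\frac23+0.16)AB<AB$. If $A\ge10$, then Lemma~\ref{lem:rom} shows that \eqref{eq:bad} is at most $(\frac13+\frac4{27}+0.16+0.35)AB<AB$. In both cases some $g_{a,b}$ is squarefree.
\end{proof}

\section{Preliminaries to Theorem~\ref{thm:Z}}

The main idea is to follow the critical points of $F(x)/x^t$ as the real number $t$ varies.

\begin{lemma}\label{lem:arch}
Let $F\in\R[x]$ have degree $n\ge1$ and $m$ distinct complex roots, with $F(0)\ne0$. Let $T$ be the set of non-zero complex numbers that are repeated roots of $F+\epsilon x^a$ for some sign $\epsilon$ and some integer $a\ge0$. Let $T_<$ and $T_=$ be the parts of $T$ inside and on the unit circle. Then each element of $T$ determines $(a,\epsilon)$, and
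\[
|T|\le3m,\qquad 2|T_<|+|T_=|\le4m.
\]
\end{lemma}

\begin{proof}
The rational function $R=xF'/F$ has degree $m$, with $R(0)=0$ and $R(\infty)=n$. For $\alpha\in T$ we have $R(\alpha)=a$ and $F(\alpha)=-\epsilon\alpha^a$, which proves the first assertion.

Choose continuous maps $z_1,\dots,z_m$ from $\R$ to the Riemann sphere such that the $z_j(t)$ list the solutions of $R(z)=t$ with multiplicity. They are differentiable for all but finitely many $t$, and they avoid the roots of $F$. The function $\ln|F(z)|-\operatorname{Re}R(z)\ln|z|$ extends continuously to $0$ and $\infty$. Hence
\[
\lambda_j(t)=\ln|F(z_j(t))|-t\ln|z_j(t)|
\]
extends continuously to $\R$. For all but finitely many $t$,
\begin{equation}\label{eq:der}
\lambda_j'(t)=\operatorname{Re}\Big(\big(R(z_j)-t\big)\frac{z_j'}{z_j}\Big)-\ln|z_j|=-\ln|z_j(t)|.
\end{equation}

Let $X_j$ be the number of $t$ with $|z_j(t)|=1$. If $|z|=1$ and $R$ takes the real value $t$ at $z$ with multiplicity $e$, then it does so at $\bar z=1/z$ as well. Thus $R(x)-R(1/x)$ vanishes at $z$ to order at least $e$. This function has degree at most $2m$ and equals $-n\neq0$ at $0$, so $\sum X_j\le2m$.

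Each $\alpha\in T$ equals some $z_j(a)$ with $\lambda_j(a)=0$. By \eqref{eq:der}, the line splits into $X_j+1$ intervals on which $\lambda_j$ is strictly monotone. Hence $|T|\le\sum(X_j+1)\le3m$.

Next, suppose $\lambda_j$ has $q_j$ zeros with $|z_j|<1$ and $y_j$ zeros with $|z_j|=1$. At a zero of the first kind, $\lambda_j$ passes from negative to positive values. Between two consecutive such zeros it therefore has a positive maximum and a negative minimum, and $|z_j|=1$ at both. So $2(q_j-1)+y_j\le X_j$. Summing over $j$ gives the second inequality.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $F\in\Z[x]$ have degree $n\ge1$, with $F(0)=\pm1$. Then there is a squarefree $g\in\Z[x]$ of degree $n$ with $g(0)\ne0$ and $L(F-g)\le1$.
\end{lemma}

\begin{proof}
Suppose not. Then $F$ is not squarefree, so $m\le n-1$ in Lemma~\ref{lem:arch}. At least $2n$ of the polynomials $F\pm x^a$ with $0\le a\le n$ have degree $n$ and constant term $\pm1$ or $\pm2$. Each of these is divisible by the square of a non-constant irreducible $P\in\Z[x]$, and necessarily $P(0)=\pm1$. So either $P$ has a root inside the unit circle, or all its roots lie on the circle. In the second case $P$ has at least two roots, unless its root is $1$ or $-1$. Hence $2|T_<|+|T_=|\ge4n-2>4m$, a contradiction.
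\end{proof}

For general $F$, Lemma~\ref{lem:arch} will force many repeated roots to be rational, and we count those $p$-adically. In the rest of this section $|\cdot|$ is the absolute value of $\overline{\Q}_p$. We use two standard facts about a polynomial $G$ over $\overline{\Q}_p$ with integral coefficients and non-zero reduction. First, the integral roots of $G$ reduce to the roots of the reduction, with multiplicity. Second, if the reduction vanishes to order $w$ at $0$, then for $|\beta|<1$ we have $|G(\beta)|=\prod|\beta-z|$, the product being over the $w$ roots $z$ of $G$ with $|z|<1$.

\begin{lemma}\label{lem:padic}
Let $p$ be an odd prime and $c$ an integer prime to $p$. Let $F\in\Z[x]$ with $F(0)\ne0$, and suppose $F\bmod p$ vanishes at $0$ to order $w<\min\{p,n\}$. Then at most $w$ of the polynomials
\[
F+\epsilon x^a,\qquad F+cx^n+\epsilon x^a\qquad(0\le a<n,\ a\ne w)
\]
have a repeated root in $\Delta=\{x\in\overline{\Q}_p:0<|x|<1\}$.
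\end{lemma}

\begin{proof}
Write $\phi_a=F/x^a$. Let $\mathcal C$ be the set of $\beta\in\Delta$ such that $\phi_a'(\beta)=0$ and $|\phi_a(\beta)|=1$ for some integer $a\ge0$ with $a\ne w$. Here $a=\beta F'(\beta)/F(\beta)$ is determined by $\beta$.

\emph{Step 1: $\mathcal C$ has at most $w$ elements.}
Let $Z$ consist of $0$ and the roots of $F$ in $\Delta$. A closed disc $D$ is a disjoint union of open discs of the same radius, which we call its cells. Let $s(D)$ be the number of cells meeting $Z$. The discs with $s(D)\ge2$ are the branch points of a rooted tree whose leaves are the elements of $Z$. So the sum of $s(D)-1$ over the discs meeting $Z$ is $\#Z-1\le w$. Assign to $\beta\in\mathcal C$ the smallest closed disc about $\beta$ that meets $Z$. It suffices to show that a disc $D$ is assigned to at most $s-1$ points, where $s=s(D)$.

These points lie in cells that miss $Z$. Both $|F(x)|$ and $|x|$ are constant on the union of such cells, so the points share one value of $a$. Let $\beta$ be one of them, let $|\tau|$ be the radius of $D$, and substitute $x=\beta+\tau y$. Then
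\[
\tau\frac{\phi_a'(x)}{\phi_a(x)}=\sum_z\frac{e_z}{y-y_z},\qquad y_z=\frac{z-\beta}\tau,
\]
where $z$ runs over the distinct roots of $xF$ and $e_z$ is the order of $\phi_a$ at $z$. Multiplying by $\prod_{z\in D}(y-y_z)\prod_{z\notin D}(1-y/y_z)$ gives an integral polynomial with reduction
\[
\prod_{z\in D}(y-\bar y_z)\cdot\sum_{i=1}^s\frac{E_i}{y-\eta_i}.
\]
Here $\eta_1,\dots,\eta_s$ are the distinct residues $\bar y_z$, and $E_i$ is the sum of the $e_z$ in the corresponding cell. If some $E_i$ is prime to $p$, the reduction is non-zero and has at most $s-1$ roots, with multiplicity, other than the $\eta_i$. This gives the required bound.

A cell that meets $Z$ but does not contain $0$ has $1\le E_i\le w<p$. So we may assume $s=1$ and that the cell meeting $Z$ contains $0$. That cell is $\{|x|<|\beta|\}$, and $E_1=k-a$, where $k$ counts the roots of $F$ in it. Taking roots with multiplicity, we have
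\[
|\beta|^a=|F(\beta)|=|\beta|^k\prod_{|\beta|<|z|<1}|z|,
\]
with $w-k$ factors in the product. If $k=w$, then $a=w$, which is excluded. Otherwise $k<a<w$, so $p\nmid E_1$. This completes Step~1.

\emph{Step 2: each polynomial being counted gives its own element of $\mathcal C$.}
Put $G=F+\epsilon x^a$. A repeated root $\beta\in\Delta$ of $G$ lies in $\mathcal C$ and has $\phi_a(\beta)=-\epsilon$.

Now let $\alpha\in\Delta$ be a repeated root of $G+cx^n$. The polynomial $G$ has $w'=\min\{a,w\}$ roots with $|z|<1$, and $|G(\alpha)|=|\alpha|^n<|\alpha|^{w'}$. So the distance $|\tau|$ from $\alpha$ to the nearest root of $G$ satisfies $0<|\tau|<|\alpha|$. The polynomial $U(y)=G(\alpha+\tau y)/G(\alpha)$ is integral, and its reduction $\bar U$ has degree between $1$ and $w<p$. Thus $\bar U'\ne0$. For $t\in\Z$, the polynomial $xG'-tG$ at $x=\alpha+\tau y$ is a non-zero constant times
\[
H_t(y)=(1+\tau y/\alpha)U'(y)-t(\tau/\alpha)U(y),
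\]
and $H_t$ reduces to $\bar U'$ for every $t$. Since $H_n(0)=0$, the polynomial $H_a$ has a root $y$ with $|y|<1$. For $\beta=\alpha+\tau y$ we get $\phi_a'(\beta)=0$, $|\beta|=|\alpha|$ and $|G(\beta)|=|G(\alpha)|$. Hence $0<|\phi_a(\beta)+\epsilon|=|\alpha|^{n-a}<1$, and $\beta\in\mathcal C$.

In both cases $\beta$ determines $a$, and it determines $\epsilon$ because $p$ is odd. The two cases are distinguished by whether $\phi_a(\beta)+\epsilon$ vanishes.
\end{proof}

\section{A proof of Theorem~\ref{thm:Z}}

We may suppose $n\ge2$. On polynomials of degree $n$ with non-zero constant term, the reversal $g(x)\mapsto x^ng(1/x)$ preserves distances and squarefreeness. If $f$ is monic and $x^2\nmid f$, write $f=x^\ell f_1$ with $\ell\le1$ and $f_1(0)\ne0$. Applying Lemma~\ref{lem:unit} to the reversal of $f_1$ proves the second assertion.

We turn to the first. If $|f(0)|\le2$, then Lemma~\ref{lem:unit} applies to one of $f$, $f+1$, $f-1$. By reversal, we may therefore assume that the constant and leading coefficients of $f$ both have absolute value at least $3$. Then every $g$ with $\deg g\le n$ and $L(f-g)\le2$ has degree $n$ and $g(0)\ne0$. Suppose that no such $g$ is squarefree.

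Choose an odd prime $p$ with
\begin{equation}\label{eq:p}
n/2<p<3n/4+2.
\end{equation}
For $n<50$, one of $3,5,7,11,17,23,31$ will do. For $n\ge50$, use Nagura's theorem \cite{N52} that $(y,6y/5)$ contains a prime when $y\ge25$.

If $p$ divides $f$, then $f+x^n+1$ or $f+x^n+x$ is squarefree of degree $n$ modulo $p$, and hence squarefree. So $p\nmid f$. Reversing $f$ if necessary, we may assume that $f\bmod p$ vanishes at $0$ to order $w\le n/2$. Among $f$ and $f\pm x^n$, choose two polynomials $F_1$ and $F_2=F_1+cx^n$ with leading coefficients prime to $p$. Note that $p\nmid c$.

Let $F$ be $F_1$ or $F_2$. It is not squarefree, so $|T|\le3(n-1)$ in Lemma~\ref{lem:arch}. Each of the $2n+2$ polynomials $F+\epsilon x^a$ with $0\le a\le n$ contributes an element to $T$. By conjugation, it contributes at least two unless it has a rational repeated root. So at least
\[
2(2n+2)-3(n-1)=n+7
\]
of them have a rational repeated root. Discard those with $a\in\{w,n\}$, and choose such a root $\alpha$ for each of the others, of which there are at least $n+3$. Their leading coefficients are prime to $p$, so each $\alpha$ is $p$-integral.

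Suppose two pairs $(a,\epsilon)\ne(a',\epsilon')$ have roots in the same non-zero class $\bar\alpha$ modulo $p$. From $F(\alpha)=-\epsilon\alpha^a$ and $\alpha F'(\alpha)=aF(\alpha)$ we get $a\equiv a'\pmod p$ and $\epsilon\bar\alpha^a=\epsilon'\bar\alpha^{a'}$. As $p$ is odd and $n<2p$, this forces $|a-a'|=p$ and $\bar\alpha=\bar\alpha^p=\pm1$. So the classes $\pm1$ occur at most twice each, and the other non-zero classes at most once. Thus at most $p+1$ of the roots are $p$-adic units, and at least $n+2-p$ lie in $\Delta$.

This holds for both $F_1$ and $F_2$. Lemma~\ref{lem:padic} now gives $2(n+2-p)\le w\le n/2$, contradicting \eqref{eq:p}. \qed

\section{Preliminaries to Theorem~\ref{thm:K}}

Let $K$ be algebraically closed of characteristic $p\ge0$. Our first lemma adapts the bound for curve tangencies of Ellenberg, Solymosi and Zahl \cite{ESZ}. They require the number of curves to be $O(p^2)$ when $p>0$. For graphs of polynomials, a weighted degree lets us avoid that restriction.

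\begin{lemma}\label{lem:tan}
Let $n\ge2$ and $m=10800n^2$. Let $U_1,\dots,U_m,V_1,\dots,V_m\in K[x]$ have degree at most $n$. For each pair $(i,j)$ in a set $\mathcal G$, let $\alpha_{ij}$ be a root of $U_i-V_j\neq0$ whose multiplicity is at least $2$ and is non-zero in $K$. If no value $\alpha_{ij}$ occurs twice in a row or twice in a column, then $|\mathcal G|<m^2/6$.
\end{lemma}

\begin{proof}
Suppose not, and view $\mathcal G$ as a bipartite graph on the $2m$ polynomials. Repeatedly deleting vertices of degree less than $m/12=900n^2$ leaves a non-empty graph of minimum degree at least $900n^2$.

Give $X,Y,Z$ the weights $1,n,n-1$. The $300^3n^4$ monomials $X^iY^jZ^l$ with $i<300n^2$ and $j,l<300n$ have weight less than $900n^2$, and $300^3n^4>2m\cdot900n^2$. So some non-zero $\Omega\in K[X,Y,Z]$ of weight less than $900n^2$ satisfies $\Omega(x,y,y')=0$ for every remaining vertex $y\in K[x]$. Take such an $\Omega$ of least weight. It is not constant.

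Let $y_1,y_2$ be adjacent, with root $\alpha$ of multiplicity $e$. Since $2e-2\ge e$, Taylor expansion gives
\[
0=\Omega(x,y_2,y_2')-\Omega(x,y_1,y_1')\equiv\Omega_Z(x,y_1,y_1')(y_2'-y_1')\pmod{(x-\alpha)^e}.
\]
As $y_2'-y_1'$ has order exactly $e-1$ at $\alpha$, the polynomial $\Omega_Z(x,y_1,y_1')$ vanishes at $\alpha$. It thus has at least $900n^2$ roots, so it is zero. By minimality, $\Omega_Z=0$.

Differentiating $\Omega(x,y,y')=0$ now shows that $\Omega_X+Z\Omega_Y$ vanishes at every $(x,y,y')$. It has smaller weight than $\Omega$, so it is zero. Applying $\partial/\partial Z$ gives $\Omega_Y=0$, and then $\Omega_X=0$. Hence $p>0$ and $\Omega$ is a $p$th power, contradicting minimality.
\end{proof}

To keep the $\alpha_{ij}$ distinct, we need random sparse polynomials whose residues are well spread. Fix a positive integer $N$ and $r\in\{1,2\}$, where \emph{$r=2$ is allowed only if $p=0$ or $p>N$}. For $\alpha\in K^*$ and a random polynomial $u$, let $\rho_r(u;\alpha)$ be the largest probability that $u$ lies in a given class modulo $(x-\alpha)^r$. Let $d\le\infty$ be the multiplicative order of $\alpha$, and put $M=\min\{d,N\}$.

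We use two standard tools, valid in any abelian group. Ruzsa's covering lemma \cite[Lemma~2.14]{TV} says that if $X,Y$ are finite non-empty sets with $|Y+X|\le H|X|$, then $Y$ is covered by at most $H$ translates of $X-X$. The second tool is the weighted Balog--Szemer\'edi--Gowers theorem from the method of Bourgain and Gamburd; see \cite[Chapter~4]{T15}.

\begin{lemma}\label{lem:bsg}
There is an absolute constant $c$ with the following property. Let $\mu$ be a finitely supported symmetric probability measure, let $H\ge2$, and suppose $\|\mu*\mu\|_2>\|\mu\|_2/H$. Then there is a finite symmetric set $B\ni0$ with $|B|\le H^c\|\mu\|_2^{-2}$ such that $B+B$ is covered by at most $H^c$ translates of $B$, and $\mu(B')\ge H^{-c}$ for some translate $B'$ of $B$.
\end{lemma}

The next proof follows the sum-product method of Bourgain, Katz and Tao \cite{BKT} and of Bourgain, Glibichuk and Konyagin \cite{BGK}.

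\begin{lemma}\label{lem:sp}
There are absolute constants $k$ and $M_0$ with the following property. Let $u_1$ be a sum of $k$ independent terms $\pm x^a$, where the sign and the exponent $0\le a<N$ are uniform. Suppose $M\ge M_0$ and $\rho:=\rho_r(u_1;\alpha)>M^{-7}$. Then there are a finite subfield $\F_q$ of $K$ and a positive integer $\ell\le M^{1/10}$ such that $\alpha^\ell\in\F_q$ and $\rho\le M^{1/10}q^{-r}$.
\end{lemma}

\begin{proof}
Let $t$ be a large absolute constant, let $k=2^{t+1}$, and let $M_0$ be large in terms of $t$. We write $X\lesssim Y$ if $X\le M^{c/t}Y$ with $c$ absolute and independent of $t$. In particular $2^k\lesssim1$. Let $\mathcal R=K[x]/(x-\alpha)^r$, let $\theta$ be the class of $x$, and let $\pi:\mathcal R\to K$ be evaluation at $\alpha$. Let $\mu$ be the law of $\pm\theta^a$, and put $\mu_i=\mu^{*2^i}$.

Since $M^{-7}<\rho\le\|\mu_t\|_2^2\le\dots\le\|\mu_0\|_2^2\le1$, some $i<t$ has $\|\mu_{i+1}\|_2>M^{-4/t}\|\mu_i\|_2$. Lemma~\ref{lem:bsg} gives sets $B,B'\subset\mathcal R$ with $\mu_i(B')\gtrsim1$ and
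\begin{equation}\label{eq:B}
|B|\lesssim\|\mu_i\|_2^{-2}\le1/\rho,
\end{equation}
such that $B+B$ is covered by $\lesssim1$ translates of $B$. For $\xi\in\mathcal R$, let $\kappa(\xi)$ be the least number of translates of $B$ that cover $\xi B$. Then $\kappa(\xi\xi')$ and $\kappa(\xi\pm\xi')$ are $\lesssim\kappa(\xi)\kappa(\xi')$. For a unit $\xi$ we have $|\xi^{-1}B+B|=|B+\xi B|\lesssim\kappa(\xi)|B|$, so $\kappa(\xi^{-1})\lesssim\kappa(\xi)$ by Ruzsa's lemma.

\emph{Step 1: many powers of $\theta$ have $\kappa\lesssim1$.}
Let $\nu$ be the law of $\pm\theta^a$ with $0\le a<2N$, and put $\nu_i=\nu^{*2^i}$. The measure $\nu$ is the average of $\mu$ and its dilate by $\theta^N$. So Plancherel's theorem and the triangle inequality in $L^{2^{i+1}}$ give $\|\nu_i\|_2\le\|\mu_i\|_2$. For $0\le j<N$, the dilate of $\mu$ by $\theta^j$ is at most $2\nu$, so $\nu_i(\theta^jB')\ge2^{-k}\mu_i(B')\gtrsim1$.

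By the Cauchy--Schwarz inequality, there is a $j_0$ such that $\nu_i(\theta^jB'\cap\theta^{j_0}B')\gtrsim1$ for $\gtrsim N$ values of $j$. Let $J$ be the set of the corresponding differences $j-j_0$. Since $\nu_i(S)^2\le|S|\,\|\mu_i\|_2^2$ for any set $S$, it follows from \eqref{eq:B} that $X=\theta^jB'\cap B'$ has $|X|\gtrsim|B|$ for each $j\in J$. Now $|\theta^jB+X|\le|B+B|\lesssim|X|$ and $X-X\subset B+B$. Hence $\kappa(\theta^j)\lesssim1$ by Ruzsa's lemma.

\emph{Step 2: these powers generate few elements.}
Put $A_0=\{0,1\}\cup\{\theta^j:j\in J\}$. Let $A_{s+1}$ consist of all sums, differences, products and quotients of two elements of $A_s$, where we divide only by units. Then $\kappa_0:=\max_{\xi\in A_{21}}\kappa(\xi)\lesssim1$.

Each fibre of $\pi$ has mass at most $2/M$ under $\mu$, and hence under $\mu_i$. Thus $|\pi(B)|\gtrsim M$, and each fibre contains at most $|B+B|/|\pi(B)|\lesssim|B|/M$ elements of $B$. For $t$ large, this number is at most $|B|/(2\kappa_0)$.

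Let $\xi\in A_{21}$. At least $|B|^2/\kappa_0$ pairs $(b,b')\in B^2$ have $\xi b$ and $\xi b'$ in a common translate of $B$, and so $\xi(b-b')\in B+B$. For at least $|B|^2/(2\kappa_0)$ of them, $b-b'$ is a unit, and then the triple $(b,b',\xi(b-b'))$ determines $\xi$. Counting triples gives
\begin{equation}\label{eq:A}
|A_{21}|\le2\kappa_0|B+B|\lesssim1/\rho.
\end{equation}
In particular, $|A_{21}|\le M^8$.

\emph{Step 3: a subfield appears.}
Let $S_s=\pi(A_s)$. As $J$ lies in an interval of $N$ integers, $|S_0|\ge|J|M/(2N)>M^{1/2}$. Let $Q_s$ be the set of ratios $(y_1-y_2)/(y_3-y_4)$ with $y_1,\dots,y_4\in S_s$ and $y_3\neq y_4$. Then $S_s\subset Q_s\subset S_{s+2}$.

If $Q_s$ is not closed under addition and multiplication, there is a $\xi\in S_{s+3}\setminus Q_s$. Then $S_s+\xi S_s\subset S_{s+5}$ has $|S_s|^2$ elements. This cannot happen for all of $s=0,5,10,15$, since $|S_{20}|\le M^8$. So one of these $Q_s$ is a finite field $\F_q$ containing $S_0$, and $S_{17}=S_{18}=\F_q$. With $\ell=\gcd J$, we have $\alpha^\ell\in\F_q$ and $\ell\le2N/|J|\lesssim1$.

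By \eqref{eq:A}, it remains to show that $|A_{21}|\ge q^r$. This is clear if $r=1$, so let $r=2$. If $\pi$ were injective on $A_{18}$, then $A_{18}=A_{17}$ would be a ring isomorphic to $\F_q$. For a non-zero $j\in J$, this would give $(x-\alpha)^2\mid x^{|j|(q-1)}-1$, which is impossible as $|j|<N<p$. So $A_{19}$ contains some $\xi\ne0$ with $\pi(\xi)=0$. Then $A_{17}+\xi A_{17}\subset A_{21}$ has at least $q^2$ elements.
\end{proof}

We may take $M_0$ to be an integer with $M_0\ge10^4$.

\begin{lemma}\label{lem:sum}
If $N\ge2M_0$, there is a random $u\in\Z[x]$ with $\deg u<N$ and $L(u)\le k+4M_0^2$ such that
\[
\sum_{\alpha\in E}\rho_r(u;\alpha)^{2/r}\le\frac34,\qquad\text{where }E=\{\alpha\in K^*:\rho_r(u;\alpha)>N^{-7}\}.
\]
\end{lemma}

\begin{proof}
Let $T=\min\{p,2M_0\}$ if $p>0$, and $T=2M_0$ if $p=0$. Let $u_0$ be uniform among the polynomials of degree less than $2M_0$ with coefficients in $\{0,\dots,T-1\}$, and independent of $u_1$. Put $u=u_0+u_1$. Then $\rho_r(u;\alpha)$ is at most each of $\rho_r(u_0;\alpha)$ and $\rho_r(u_1;\alpha)$. We split $E$ into three parts.

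Suppose first that $d<M_0$, and let $e\le d$ be the degree of $\alpha$ over the prime field. The powers $1,x,\dots,x^{re-1}$ are linearly independent over that field modulo $(x-\alpha)^r$, so $\rho_r(u;\alpha)\le T^{-re}$. If $T=p$, these $\alpha$ contribute at most $\sum_{e\ge1}(p^e-1)p^{-2e}=p/(p^2-1)\le2/3$. If $T=2M_0$, they contribute at most $M_0^2/T^2=1/4$.

Suppose next that $d\ge M_0$ and $\rho_r(u;\alpha)\le M^{-7}$. Since $\alpha\in E$, we have $M=d$. These $\alpha$ contribute at most $\sum_{d\ge M_0}d^{-6}<0.01$.

Lemma~\ref{lem:sp} applies to every other $\alpha\in E$. From $M\le d\le\ell q\le M^{1/10}q$, we get $q\ge M_0^{9/10}$ and $M^{1/10}\le q^{1/9}$. A given $q$ therefore arises from at most $\sum_{\ell\le q^{1/9}}\ell q\le q^{11/9}$ elements $\alpha$, each contributing at most $q^{2/9-2}$. As $q$ runs over powers of $p$, the total is at most $\sum_qq^{-5/9}\le4M_0^{-1/2}\le0.04$.
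\end{proof}

\section{A proof of Theorem~\ref{thm:K}}

We may assume that $K$ is algebraically closed. Let $n$ exceed a large absolute constant, and put $N=\lceil n^{1/3}\rceil$. By adding $1$ and $x^{N+1}$ to $f$ where necessary, we obtain a polynomial $F$ in which the coefficients of $1$ and $x^{N+1}$ are non-zero.

Case (i): $0<p\le N+1$. We use the Frobenius substitution of Poonen \cite{P03}. Let $u,v$ be independent copies of the polynomial in Lemma~\ref{lem:sum} with $r=1$, and put
\[
g=F+x^pu(x^p)+xv(x^p).
\]
Then $\deg(g-F)\le N(N+1)<n$, $g(0)\ne0$ and $g'=F'+v(x^p)$. Conditioning on all but one of the random terms $\pm x^a$ in $v$ shows that $g'=0$ with probability at most $1/N$.

For $\alpha\ne0$ to be a repeated root of $g$, the value $v(\alpha^p)$ is prescribed, and then so is $u(\alpha^p)$. By Lemma~\ref{lem:sum}, a repeated root with $\alpha^p\in E$ therefore occurs with probability at most $3/4$. Given $v$ with $g'\ne0$, the polynomial $g'$ has fewer than $n$ roots $\alpha$. Each of those with $\alpha^p\notin E$ is a root of $g$ with probability at most $N^{-7}$. Since $1/N+3/4+nN^{-7}<1$, some $g$ has no repeated root.

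Case (ii): $p=0$ or $p>N+1$. We use Lemma~\ref{lem:sum} with $r=2$. Suppose that $F+xu-xv$ has a repeated root $\alpha(u,v)$ for all possible values $u,v$ of the random polynomial. This root is non-zero. With $m=10800n^2$, take independent copies $u^{[1]},\dots,u^{[m]},v^{[1]},\dots,v^{[m]}$, and put
\[
U_i=F+xu^{[i]},\qquad V_j=xv^{[j]},\qquad\alpha_{ij}=\alpha(u^{[i]},v^{[j]}).
\]
The $(N+1)$st derivative of $U_i-V_j$ is the fixed non-zero polynomial $F^{(N+1)}$. Let $E'$ be the union of $E$ and the set of non-zero roots of $F^{(N+1)}$. If $\alpha_{ij}\notin E'$, its multiplicity is at most $N+1$, and so is non-zero in $K$.

Let $\mathcal G$ be the set of $(i,j)$ such that $\alpha_{ij}\notin E'$ and $\alpha_{ij}$ differs from all other entries in its row and column. By Lemma~\ref{lem:sum}, $\alpha_{ij}\in E'$ with probability at most $3/4+nN^{-7}$. Given $u^{[i]}$ and $v^{[j]}$ with $\alpha_{ij}\notin E'$, any other entry in the same row or column equals $\alpha_{ij}$ with probability at most $N^{-7}$. Hence
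\[
\Pr\big((i,j)\in\mathcal G\big)\ge\frac14-(n+2m)N^{-7}\ge\frac16.
\]
So $|\mathcal G|\ge m^2/6$ for some outcome, contradicting Lemma~\ref{lem:tan}.

In both cases we have found an $h\in\Z[x]$ with $\deg h<n$ and $L(h)\le2+2(k+4M_0^2)$ such that $f+h$ has no repeated root. \qed

\end{document}
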